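\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Hcal{{\mathcal H}}
\def\Ical{{\mathcal I}}
\def\Kcal{{\mathcal K}}
\def\Ocal{{\mathcal O}}
\def\uHcal{{\underline\Hcal}}
\def\afrak{{\mathfrak a}}
\def\gfrak{{\mathfrak g}}
\def\Sfrak{{\mathfrak S}}
\def\tri{\triangle}
\def\p{\partial}
\newcommand\cfg{\mathit{cfg}}
\newcommand\ch{\mathit{ch}}
\newcommand\conf{\operatorname{Conf}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\ord{\operatorname{ord}}
\newcommand\sign{\operatorname{sign}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\St{\operatorname{St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
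\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\title[Configuration kernels of a punctured surface]{The configuration kernels of a punctured surface beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a once punctured closed oriented surface of genus $g\ge 2$. We study the kernel of the action of its mapping class group on $H^k(\conf_n(U))$. This kernel contains the $k$th Johnson group. Work of Stavrou for $k=n\le g$ suggests a larger candidate, defined by chord diagrams, and he asked whether his assumption on the genus is needed.

We show that the candidate is correct until $k$ reaches $g^2+O(g)$. In that range it is the exact kernel, integrally for $n=k$ and rationally for all $n\ge k$. For $n=k\ge g^2+3g+7$ it has infinite index in the kernel. For arbitrary $g$ and $k$ it remains correct up to a factor $1-O(1/g)$ in the index $k$, and this order of error is optimal. In particular, in every genus the kernels are linearly equivalent to the Johnson filtration.
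\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed connected oriented surface of genus $g\ge 2$ with base point $*$, and put $U:=X\smallsetminus\{*\}$. The mapping class group $\Mod(U)$ acts on $\pi:=\pi_1(X,*)$ and on the cohomology of the space $\conf_n(U)$ of $n$ numbered distinct points of $U$. For $n\ge k\ge 1$ we write
\begin{align*}
J^k_\cfg&:=\text{the kernel of the action on }H^k(\conf_k(U);\ZZ),\\
J^{k,n}_\QQ&:=\text{the kernel of the action on }H^k(\conf_n(U);\QQ).
\end{align*}
Let $\Ical$ be the augmentation ideal of $\Lambda:=\ZZ\pi$. The Johnson group $J^k$ is the kernel of the action on $\pi/\pi^{(k+1)}$, or equivalently \cite{labute} on $\Lambda/\Ical^{k+1}$. It acts trivially on $H^k(\conf_n(U))$ by a theorem of Bianchi--Miller--Wilson \cite{bmw}, who conjectured that it is the whole kernel. Looijenga--Stavrou \cite{ls} extended the theorem to any number of punctures and disproved the conjecture. Our aim is to find what takes the place of $J^k$.

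Let $\alpha_i,\beta_i$ be standard generators of $\pi$, with classes $a_i,b_i$ in $H:=H_1(X)=\Ical/\Ical^2$, and put $\mu:=\sum_i(a_i\otimes b_i-b_i\otimes a_i)$. The link between $\pi$ and the configuration spaces is a sequence of equivariant maps $\tri^n:\Lambda/\Ical^{n+1}\to H^n(\conf_n(U))$. The conjecture fails because these have a kernel on $\Ical/\Ical^{n+1}$.

\begin{example}
For $\gamma\in\pi$, the element
\[
\textstyle\sum_i\big((\alpha_i-1)(\gamma-1)(\beta_i-1)-(\beta_i-1)(\gamma-1)(\alpha_i-1)\big)\in\Ical^3
\]
is killed by $\tri^3$ \cite[Cor.~3.5]{ls}, although in general it is not in $\Ical^4$. We think of the copy of $\mu$ in the outer slots as a \emph{chord}. It makes an element of degree $3$ behave like one of degree $4$.
\end{example}

This leads to a filtration in which every chord counts for one extra degree. Let $T_{d,j}\subset H^{\otimes d}$ be the span of the $\Sfrak_d$-orbit of $\mu^{\otimes j}\otimes H^{\otimes(d-2j)}$; it is $H^{\otimes d}$ for $j\le 0$ and zero for $2j>d$. A linear lift $H\to\Ical$ extends to a ring homomorphism from the tensor algebra $T(H)$ to $\Lambda$. We define the \emph{chord filtration} by
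\[
\textstyle C^n:=\Ical^n+\sum_{d+j\ge n}(\text{image of }T_{d,j})\subset\Lambda .
\]
It does not depend on the lift (Lemma \ref{lemma:chord}). Let $J^k_\ch$ be the kernel of the action of $\Mod(U)$ on $\Lambda/C^{k+1}$. This group contains $J^k$, so the following strengthens the rational form of the theorem quoted above.

\begin{theorem}\label{thm:trivial}
For all $g\ge 2$ and $n\ge k\ge 1$, the group $J^k_\ch$ acts trivially on $H^k(\conf_n(U);\QQ)$ and on $H^k(\conf_k(U);\ZZ)$.
\end{theorem}

The case $n=k$ is in essence due to Stavrou \cite{stavrou}. He also proved that for $k\le g$ the chords account rationally for the whole kernel of $\tri^k$, and left open whether any assumption on the genus is necessary. Our main result is that one is necessary, and that the threshold is asymptotic to $g^2$.

\begin{theorem}\label{thm:threshold}
\textup{(i)} Suppose that $k\le g$, or that $g\ge 6000$ and $k\le g^2-7g+11$. Then
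\[
J^k_\cfg=J^{k,n}_\QQ=J^k_\ch\qquad\text{for all }n\ge k.
\]
\textup{(ii)} For all $g\ge 2$ and $k\ge g^2+3g+7$, the group $J^k_\ch$ has infinite index in $J^k_\cfg$.
\end{theorem}

We have not optimized the number $6000$. Proposition \ref{prop:codim} and Corollary \ref{cor:range} give explicit ranges in smaller genus, for instance $k\le 2661$ when $g=101$. Past the threshold, the chord filtration is still nearly correct.

\begin{theorem}\label{thm:linear}
For all $g\ge 2$ and $n\ge k\ge 1$, each of the groups $J=J^k_\cfg$ and $J=J^{k,n}_\QQ$ satisfies
\[
J^k_\ch\subset J\subset J_\ch^{\lfloor\frac{g-1}{g+29}k\rfloor}
\qquad\text{and}\qquad
J^k\subset J\subset J^{\lfloor\frac23\cdot\frac{g-1}{g+19}k\rfloor}.
\]
For $J=J^k_\cfg$ and any given $g$, the coefficient of $k$ cannot be replaced by a constant larger than $\frac{4g+2}{4g+3}$ in the first chain, or larger than $\frac23$ in the second.
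\end{theorem}

Some questions remain. We locate the threshold only to within $10g$ (for large $g$), and beyond it we have bounds for the kernel but no formula. For $n>k$ we use rational coefficients. Closed surfaces and surfaces with several punctures are not treated.

The proofs start from the observation that the groups $H^n(\conf_n(U);\QQ)$ make up the coordinate ring of the scheme of homomorphisms from $\pi$ to a free prounipotent group. To show that $\tri^n$ detects an element, we substitute Lie polynomials in the $a_i$ for the $b_i$. Quadratic substitutions are given by trivectors in $g$ variables. For large $g$ the badly behaved trivectors have codimension about $g^2/2$, and a vanishing argument on a projective space turns this into the range $g^2$.

\subsection*{Related work}
The subject begins with Moriyama \cite{moriyama}, who recovered the Johnson filtration from a relative version of these groups. Bianchi--Stavrou \cite{bs} showed that $J^{k-1}$ acts nontrivially in degree $k$. We build on the presentation and the bar complex of \cite{ls}. The closest earlier work is \cite{stavrou}, from which we take the count of degree plus number of chords. That paper works rationally and with $n=k$, and describes the kernel layer by layer up to finite index. For $k\le g$, Theorem \ref{thm:threshold}(i) relies on its Theorem C; what we add there is the exact integral statement and the case $n>k$.

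Dupont--Hain \cite{dh} use Hodge theory to bound these actions from above and below for surfaces of finite type. They prove in particular that, with at most one puncture, the actions taken together are faithful; see also \cite{hain}. For one puncture, Theorem \ref{thm:linear} is a quantitative form of this faithfulness. We have not been able to compare their other bounds with ours in detail.

The interpretation by a representation scheme is a variant of known relations with higher Hochschild homology \cite{gh,bry}. We also borrow Anick's non-overlapping leading words \cite{anick}, Ginzburg's dg algebra \cite{ginzburg} and the geometric technique for syzygies \cite{weyman}. The regularity condition in Section \ref{sec:quadratic} is a skew analogue of a criterion for Koszulness in \cite{crv}.

\subsubsection*{Notational conventions}
Products in a tensor algebra are written by juxtaposition. A \emph{monomial} of an element of a free algebra is a word that occurs in it with nonzero coefficient. Words of equal length in the $a_i,b_i$ are ordered lexicographically, with $a_1>\cdots>a_g>b_1>\cdots>b_g$. A linear combination of such words has \emph{type} $(d,j)$ if each word has length $d$ and contains exactly $j$ letters $b_i$. As in \cite{ls}, boldface indicates a totally ordered set.

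\section{Basic properties of the two filtrations}

\subsection{The configuration filtration}
We recall some material from \cite{ls}. For a finite set $N$, let $\Hcal_N(U)$ be the homology with closed support of $\conf_N(U)$ in degree $|N|$, so that $\Hcal_n(U)\cong H^n(\conf_n(U))$. These groups form a functor $\uHcal(U)$ on finite sets and bijections, with a graded commutative K\"unneth product. Every total order on $N$ gives an equivariant map $\tri^{\mathbf N}:\Lambda\to\Hcal_N(U)$ which kills $\Ical^{|N|+1}$. Here $\tri^\emptyset$ is the augmentation, and
\begin{equation}\label{eqn:dec}
\textstyle\tri^{\mathbf N}(uv)=\sum_{\mathbf N=\mathbf I\mathbf J}\tri^{\mathbf I}(u)\times\tri^{\mathbf J}(v).
\end{equation}
So the $K^n:=\bigcap_{i<n}\Ker\tri^i$ form a multiplicative filtration of $\Lambda$ by invariant ideals. On $\Ical$, the map $\tri^{n-1}$ factors through $\tri^n$ \cite[Lemma 2.5]{ls}, and $J^k_\cfg$ is the kernel of the action on $\Lambda/K^{k+1}$ \cite[Cor.~3.9]{ls}.

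Let $U_1^*$ be the $1$-skeleton of $X$, a wedge of $2g$ circles. Let $\pi_{U_1}$ be its fundamental group and $\zeta\in\pi_{U_1}$ the surface relator. Then $\uHcal(U_1)=\uHcal(\RR)^{\otimes 2g}$, where $\uHcal(\RR)$ has the total orders as a basis and carries the signed shuffle product. The functor $\uHcal(U)$ is the quotient of $\uHcal(U_1)$ by the ideal generated by the $\tri^{\mathbf I}(\zeta)$ with $I\neq\emptyset$, and $\tri^2(\zeta)=\mu$ \cite[Lemma 2.1, Thm.~2.10, Lemma 3.7]{ls}.

\begin{lemma}\label{lemma:chord}
The subgroup $C^n$ does not depend on the lift $H\to\Ical$. It is a $\Mod(U)$-invariant ideal contained in $K^n$. In particular $J^k_\ch\subset J^k_\cfg$.
\end{lemma}
\begin{proof}
Modulo $\Ical^n$, a second lift differs from the first by images of tensors of degree $\ge 2$. Expand an element of $T_{d,j}$ accordingly. A term in which $r$ slots have been changed has degree $\ge d+r$ and keeps at least $j-r$ chords. This proves independence, and invariance follows because $\mu$ is invariant. It is an ideal because $T(H)\to\Lambda/\Ical^n$ is onto.

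For the inclusion we repeat Stavrou's argument. By \eqref{eqn:dec}, the value of $\tri^i$ on the image of an element of $T_{d,j}$ is a sum over the ways of cutting $\{1,\dots,i\}$ into $d$ nonempty intervals. If $i<d+j$, fewer than $j$ intervals have size $>1$. So some chord has a singleton at both ends, and the term has a factor $\tri^2(\zeta)$, which vanishes in $\Hcal_2(U)$.
\end{proof}

\subsection{Passage to the graded algebra}\label{subsec:graded}
By \cite{labute}, the graded ring $\oplus_d\Ical^d/\Ical^{d+1}$ is $S:=T(H)/(\mu)$. We put $A:=S\otimes\QQ$, and let $S_{d,j}$ and $A_{d,j}$ be spanned by the image of $T_{d,j}$. For any index $p$, the words not containing $a_pb_p$ form a basis of $S$. It follows that the $a_i$ together with any $g-1$ of the $b_i$ generate a free subalgebra. Taking $p\neq i$, we also see that the centralizer of $a_i$ in $A$ is $\QQ[a_i]$, as it is in a free algebra.

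Adjoin to $T(H)$ a letter $\eta$ of homological degree $1$ with $\p\eta=\mu$. Then
\begin{equation}\label{eqn:res}
T(H\oplus\ZZ\eta)\to S
\end{equation}
is a resolution, and remains one over any field. To see this, filter by the word obtained on replacing each $\eta$ by $a_1b_1$. The graded piece of a word is a tensor product of acyclic complexes $\eta\mapsto a_1b_1$, one for each occurrence of $a_1b_1$.

We fix a symplectic expansion \cite{massuyeau}. This is an isomorphism of complete Hopf algebras from the completion of $\QQ\pi_{U_1}$ onto that of $T(H_\QQ)$, which is the identity on the associated graded and takes $\zeta$ to $\exp\mu$. It identifies the completion of $\QQ\pi$ with $\hat A=\prod_dA_d$. The independence of the lift holds in $\hat A$ too, so the closure of the span of $C^n$ is
\begin{equation}\label{eqn:Chat}
\textstyle\hat C^n=\prod_dA_{d,n-d}.
\end{equation}
By Weyl's construction \cite[\S17.3]{fh}, the irreducible $\Sp(H_\QQ)$-constituents of $(T_{d,j}/T_{d,j+1})_\QQ$ have highest weights $\lambda$ with $|\lambda|=d-2j$. So $A_{d,j}$ is the sum of all constituents of $A_d$ with $|\lambda|\le d-2j$. A highest weight vector in $A_d$ with $|\lambda|=d-2j$ has type $(d,j)$. As every chord contributes a letter $b_i$, a nonzero element of type $(d,j)$ never lies in $A_{d,j+1}$.

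\subsection{Representations in a free Lie algebra}\label{subsec:rep}
The \emph{order} $\ord(u)$ of $u\in\hat A$ is the infimum of the $n$ for which $\tri^n(u)\neq0$ in $\Hcal_n(U)_\QQ$. Put $\hat K^n:=\{u:\ord(u)\ge n\}$, so that $\hat K^n\supset\hat C^n$.

Let $W$ be a finite dimensional $\QQ$-vector space, $\gfrak=\oplus_{i\ge1}\gfrak_i$ the free Lie algebra on $W$, and $R$ a commutative $\QQ$-algebra. By a \emph{representation} we mean a linear map $\rho=\sum_i\rho_i:H\to\prod_iR\otimes\gfrak_i$ with $\sum_i[\rho(a_i),\rho(b_i)]=0$. It extends to an algebra homomorphism $\hat A\to\prod_nR\otimes W^{\otimes n}$.

\begin{proposition}\label{prop:order}
We have $\ord(u)\ge n$ if and only if, for all $W$, $R$ and $\rho$, the series $\rho(u)$ has no terms of degree $<n$. In particular $\hat K^n$ is invariant under all continuous Hopf algebra automorphisms of $\hat A$, and so is graded and $\Sp(H_\QQ)$-invariant.
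\end{proposition}
\begin{proof}
For a functor $M$ on finite sets and bijections, put
\[
M[W]:=\oplus_n\big(M_n\otimes\sign_n\otimes(W^*)^{\otimes n}\big)_{\Sfrak_n}.
\]
This construction is exact, and it turns tensor products with the Koszul rule into ordinary tensor products. If $\dim W\ge n$, we recover $M_n\otimes\QQ$ as a weight space.

Now $\uHcal(\RR)[W]$ is the shuffle algebra on $W^*$. This is the coordinate ring $\Ocal(G)$ of the group $G=\exp\hat\gfrak$ of group-like series. Hence $\uHcal(U_1)[W]=\Ocal(G^{2g})$. By \eqref{eqn:dec}, the tautological homomorphism from $\pi_{U_1}$ to $G(\Ocal(G^{2g}))$ takes $\gamma$ to the series whose value on $\phi\in(W^*)^{\otimes n}$ is the class of $\tri^n(\gamma)\otimes\phi$. The presentation recalled above says that $\uHcal(U)[W]$ is obtained by imposing that $\zeta$ goes to $1$. So this ring carries the universal homomorphism $\pi\to G(R)$, and its coefficients are given by the $\tri^n$. Finally, the symplectic expansion identifies homomorphisms $\pi\to G(R)$ with representations.
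\end{proof}

\subsection{Absence of torsion}
The next proposition lets us return from $\QQ$ to $\ZZ$.

\begin{proposition}\label{prop:free}
The abelian group $\Lambda/C^n$ is torsion free.
\end{proposition}
\begin{proof}
The $d$th graded piece of $\Lambda/C^n$ for the $\Ical$-adic filtration is a quotient of $S_d/S_{d,n-d}$, and by \eqref{eqn:Chat} the two have the same rank. So it suffices to show that $S_d/S_{d,j}$ is torsion free.

Let $\Bbbk$ be an algebraically closed field. A \emph{good filtration} of an $\Sp_{2g}(\Bbbk)$-module is one whose quotients are dual Weyl modules $\nabla(\lambda)$. The socle of $\nabla(\lambda)$ is simple of highest weight $\lambda$, and the cokernel of an injection between modules with a good filtration again has one \cite[II.2.3, II.4.17]{jantzen}. Hu \cite{hu} proved that the analogue over $\Bbbk$ of $T_{d,j}/T_{d,j+1}$ has a good filtration and that its dimension does not depend on $\Bbbk$. Hence $H^{\otimes d}/T_{d,j}$ is torsion free. Comparing characters with characteristic zero, we see that over $\Bbbk$ it has a good filtration in which all $|\lambda|>d-2j$.

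Let $P_\bullet$ be the part of \eqref{eqn:res} that resolves $S_d$, so that $P_r$ is a sum of copies of $H^{\otimes(d-2r)}$. The corresponding copies of $T_{d-2r,j-r}$ form a subcomplex $P'$. The quotient $Q:=P/P'$ is a complex of free abelian groups with $H_0(Q)=S_d/S_{d,j}$.

Suppose that $H_r(Q_\Bbbk)\neq0$ for some $r\ge1$, and take $r$ maximal. This module embeds in $H_{r-1}(P'_\Bbbk)$, so its composition factors have $|\lambda|\le d-2j$. It also embeds in the cokernel of $Q_{r+1,\Bbbk}\to Q_{r,\Bbbk}$. By maximality of $r$, that cokernel has a good filtration with all $|\lambda|>d-2j$, and so its simple submodules have $|\lambda|>d-2j$. This is a contradiction. Thus $H_1(Q_\Bbbk)=0$ for every $\Bbbk$, and $H_0(Q)$ is torsion free by the universal coefficient theorem.
\end{proof}

\begin{corollary}\label{cor:reduction}
\textup{(i)} If $\hat K^{k+1}\subset\hat C^{l+1}$, then $J^k_\cfg$ and all $J^{k,n}_\QQ$ lie in $J^l_\ch$. This is the case if every nonzero element of $A$ of type $(d,j)$ with $d+j\le l$ has order $\le k$.

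\textup{(ii)} If every nonzero element of type $(d,j)$ with $2j\le d\le l$ has order $\le k$, then these groups lie in $J^l$.
\end{corollary}
\begin{proof}
As $U$ is punctured, the projection $\conf_n(U)\to\conf_k(U)$ has a section and so is injective on cohomology. Hence an element $\varphi$ of any of these groups acts trivially on $\Hcal_k(U)_\QQ$, and $\varphi(\gamma)-\gamma\in\hat K^{k+1}$ for all $\gamma\in\pi$. If this element lies in $\hat C^{l+1}$, then it lies in $C^{l+1}$ by Proposition \ref{prop:free}. If $\hat K^{k+1}\not\subset\hat C^{l+1}$, then by Proposition \ref{prop:order} and \S\ref{subsec:graded} it contains a highest weight vector of type $(d,j)$ with $d+j\le l$. This proves (i). The proof of (ii) is the same, since $\Lambda/\Ical^{l+1}$ is torsion free and a highest weight vector has $2j\le d$.
\end{proof}

\section{An estimate valid in every genus}

\subsection{Vertical derivations}
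Call a derivation $D$ of $A$ \emph{vertical of degree $e\ge1$} if it kills the $a_i$ and takes each $b_i$ to a Lie polynomial of degree $e+1$ in $a_1,\dots,a_g$. Any choice of such polynomials with $\sum_i[a_i,Db_i]=0$ defines one. Vertical derivations commute, and they change type $(d,j)$ into $(d+e,j-1)$.

\begin{lemma}\label{lemma:vertical}
Let $u$ have type $(d,j)$ and let $D_1,\dots,D_j$ be vertical of degrees $e_1,\dots,e_j$. If $D_j\cdots D_1u\neq0$, then $\ord(u)\le d+e_1+\cdots+e_j$.
\end{lemma}
\begin{proof}
Each $\exp D_i$ is a Hopf algebra automorphism, so $D_i$ preserves every $\hat K^n$. The element $D_j\cdots D_1u$ is a polynomial in the $a_i$. Its order is at most its degree, as shown by the representation $a_i\mapsto a_i$, $b_i\mapsto0$.
\end{proof}

For $y\in A$ we abbreviate $y^{(s)}:=\ad(a_1)^s(y)$. Let $L_m$ be the span of $a_1,\dots,a_m$.

\begin{examples}\label{ex:vertical}
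(i) For $\Theta\in\wedge^3L_g$, let $\Theta_i$ be its contraction with the $i$th dual basis vector, read as a sum of commutators. The Jacobi identity gives $\sum_i[a_i,\Theta_i]=0$. So $D_\Theta b_i:=\Theta_i$ defines a vertical derivation of degree $1$. For odd $m$ with $3\le m\le g$, call $\Theta\in\wedge^3L_m$ \emph{normalized} if
\[
\Theta=a_1\wedge(a_2\wedge a_3+\cdots+a_{m-1}\wedge a_m)+\Theta',
\]
where $\Theta'$ does not involve $a_1$. We write $i'$ for the partner of $i$ in the pairs $(2,3),\dots,(m-1,m)$.

(ii) For $r\ge1$, the formulas
\[
\textstyle D_{(2r)}b_i:=a_i^{(2r)}\quad(i\ge2),\qquad
D_{(2r)}b_1:=-\sum_{i\ge2}\sum_{s=0}^{r-1}(-1)^s[a_i^{(s)},a_i^{(2r-1-s)}]
\]
define a vertical derivation of degree $2r$. Indeed, $\ad(a_1)$ applied to the inner sum telescopes to $[a_i,a_i^{(2r)}]$. The same identity underlies Tsunogai's derivations in genus one.
\end{examples}

\subsection{A substitution lemma}
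Let $F$ be a free associative algebra in characteristic zero, on letters of positive degree with finitely many in each degree. Suppose that the words of each degree are totally ordered, compatibly with multiplication. Call a derivation $D$ of $F$ a \emph{free substitution} if the letters are divided into \emph{active} and inactive ones in such a way that
\begin{itemize}
\item $D$ kills the inactive letters and takes each active letter $\beta$ to a nonzero homogeneous polynomial $c_\beta$ of positive degree in the inactive letters;
\item the leading words of the $c_\beta$ are distinct, and two different occurrences of such words in a word never overlap.
\end{itemize}
Let $(c)$ be the ideal generated by the $c_\beta$.

\begin{lemma}\label{lemma:subst}
Let $D$ be a free substitution, let $u\in F$ have degree $j$ in the active letters, and let $0\le t\le j$. If $u\notin(c)^{t+1}$, then $D^{j-t}u\neq0$. This applies in particular if some monomial of $u$ does not contain $t+1$ disjoint subwords that are monomials of the $c_\beta$.
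\end{lemma}
\begin{proof}
In every word, replace each occurrence of a leading word by the corresponding $c_\beta$. This is a triangular change of basis. The new basis consists of the products $n_0e_1n_1\cdots e_qn_q$, where each $e_i$ is an active letter $\beta_i$ or its image $c_{\beta_i}$, and each $n_i$ is a word in the inactive letters that contains no leading word. If we fix the $n_i$ and $\beta_i$, these products span the $q$th tensor power of the standard representation of $\mathfrak{sl}_2$, on which $D$ is the raising operator.

Grade $F$ by the number of factors $c_\beta$. Then $D$ is homogeneous, and $D^{j-t}$ is injective on the part with $j$ active letters and $t'\le t$ such factors, as this part has weight $t'-j$. If $u\notin(c)^{t+1}$, it has a nonzero component of this kind.
\end{proof}

We apply this to $A$ by means of Lazard elimination. From now on $F$ is the free algebra on the letters $b_1$ and $a_i^{(s)},b_i^{(s)}$, for $i\ge2$ and $s\ge0$. We call $s$ the \emph{height} of the letter; its degree is $s+1$, and $b_1$ has height $0$. There is a derivation of $F$ that takes $b_1$ to $-\sum_{i\ge2}[a_i^{(0)},b_i^{(0)}]$ and raises the height of the other letters by one. The associated Ore extension has the same presentation as $A$, with $a_1$ as the new variable. Thus
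\begin{equation}\label{eqn:lazard}
A=\oplus_{q\ge0}\,Fa_1^q,
\end{equation}
and the derivations of Examples \ref{ex:vertical} act through the coefficients in $F$.

\begin{lemma}\label{lemma:arefree}
The derivation $D_{(2r)}$ is a free substitution of $F$ in which all $b$-letters are active. If $\Theta\in\wedge^3L_m$ is normalized, then $D_\Theta$ is one in which the $b$-letters of index $\le m$ are active.
\end{lemma}
\begin{proof}
Among words of equal degree, let shorter words be larger, and order words of equal length lexicographically. Here an $a$-letter is larger if it has greater height, or the same height and a smaller index. The leading words for $D_{(2r)}$ are the letters $a_i^{(s+2r)}$ and the word $a_2^{(2r-1)}a_2^{(0)}$. Those for $D_\Theta$ are the letters $a_{i'}^{(s+1)}$ and the word $a_2^{(0)}a_3^{(0)}$.
\end{proof}

\subsection{Removing the letters $b_i$}
We remove most letters $b_i$ with a derivation of degree $1$, and the rest with derivations of rapidly growing degree.

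\begin{proposition}\label{prop:linear}
Let $u\in A$ be nonzero of type $(d,j)$. Then there are $j$ vertical derivations, of total degree at most $j+30d/(g-1)$, whose product does not kill $u$. Hence
\[
\ord(u)\le d+j+\frac{30\,d}{g-1}.
\]
\end{proposition}
\begin{proof}
Expand $u$ in the words not containing $a_gb_g$ and pick one that occurs. For some $p<g$ it contains $a_p$ at most $\sigma:=\lfloor d/(g-1)\rfloor$ times. Rewriting $a_gb_g$ by means of the relation never lowers the number of letters $a_p$, so $u\notin(a_p)^{\sigma+1}$. Renumber so that $p=1$. Then one of the coefficients $v\in F$ of $u$ in \eqref{eqn:lazard} has a monomial $w$ whose heights add up to at most $\sigma$. If $t_h(w)$ denotes the number of letters of $w$ of height $\ge h$, this says that
\begin{equation}\label{eqn:heights}
\textstyle\sum_{h\ge1}t_h(w)\le d/(g-1).
\end{equation}
It suffices to find derivations whose product does not kill $v$.

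We start from $(v_{-1},w_{-1},j_{-1}):=(v,w,j)$. At stage $q=0,1,\dots$ we apply to $v_{q-1}$ a power, possibly the zeroth, of a derivation of degree $e=4^q$. The result $v_q$ will have degree $j_q$ in the $b$-letters, and a monomial $w_q$ with
\begin{equation}\label{eqn:track}
t_{h+e}(w_q)\le t_h(w_{q-1})\qquad(h\ge1).
\end{equation}
To achieve this, we use only derivations that preserve the gradings of $F$ by the number of inactive $b$-letters and by
\[
n_s:=\#\{\text{letters }b_i^{(s)},\ i\ge2\}+\#\{\text{letters }a_i^{(s+e)},\ i\ge2\}\qquad(s\ge0).
\]
We apply Lemma \ref{lemma:subst} to the homogeneous component of $v_{q-1}$ that contains $w_{q-1}$. Then $v_q$ has a monomial $w_q$ with the same numbers $n_s$ as $w_{q-1}$, and $t_{h+e}(w_q)\le\sum_{s\ge h}n_s\le t_h(w_{q-1})$.

\emph{Stage $0$.} Suppose $g\ge3$. Divide $\{2,\dots,g\}$ into pairs at random, leaving one index out if $g$ is even. Two given indices form a pair with probability $\le2/(g-1)$, and the same bound holds for a given index to be left out. Count the subwords $a_i^{(0)}a_l^{(0)}$ of $w$ with $\{i,l\}$ a pair, together with the $b$-letters of $w$ whose index is left out. For some division this count is at most $2d/(g-1)$. Renumber so that its pairs are the standard ones, and use $D_\Theta$ with $\Theta$ normalized and $\Theta'=0$. The monomials of the $c_\beta$ are letters of height $\ge1$ and the words $a_i^{(0)}a_{i'}^{(0)}$. So Lemma \ref{lemma:subst} lets us reach
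\[
j_0\le t_1(w)+2d/(g-1).
\]
For $g=2$ this bound holds with $j_0=j$, and we do nothing.

\emph{Stage $q\ge1$.} We use $D_{(e)}$. Every monomial of a $c_\beta$ contains a letter of height $\ge e/2$. By Lemma \ref{lemma:subst} and \eqref{eqn:track} we can reach
\[
j_q\le t_{e/2}(w_{q-1})\le t_{h_q}(w),\qquad h_q:=\tfrac12 4^q-(1+4+\cdots+4^{q-1})=\tfrac16(4^q+2).
\]

In particular $j_q=0$ for large $q$. The total degree of the derivations used is $\sum_q4^q(j_{q-1}-j_q)=j+3\sum_{q\ge0}4^qj_q$. Since $h_1=1$ and $3\cdot4^q=24(h_q-h_{q-1})$ for $q\ge2$, this is at most
\[
j+\frac{6d}{g-1}+15\,t_1(w)+24\sum_{h\ge2}t_h(w).
\]
Now apply \eqref{eqn:heights} and Lemma \ref{lemma:vertical}.
\end{proof}

The bound of the proposition is at most $\frac{g+29}{g-1}(d+j)$. If $2j\le d$, it is also at most $\frac32\cdot\frac{g+19}{g-1}d$. By Corollary \ref{cor:reduction}, this proves the right hand inclusion in each chain of Theorem \ref{thm:linear}.

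\section{The quadratic range}\label{sec:quadratic}
We now show that up to a degree quadratic in $g$, the derivations $D_\Theta$ are enough. In this section $g\ge3$, the largest odd number $\le g$ is denoted $m$, and scalars are extended to $\CC$.

\subsection{Irregular trivectors}
Put $V:=L_m^*$ and regard $\Theta\in\wedge^3L_m$ as an alternating form on $V$. For $v\in V$ we have the skew map $\omega_v:=\Theta(v,\cdot,\cdot):V\to V^*$. Its kernel contains $v$ and has odd dimension. Call $\Theta$ \emph{regular} if some $\omega_v$ has rank $m-1$. Equivalently, $\Theta$ is normalized for some basis of $L_m$. The irregular trivectors form a closed cone $Z$, whose codimension we denote by $\nu_m\ge1$.

\begin{proposition}\label{prop:codim}
For every integer $s\ge1$ with $3s\le m-2$,
\[
\textstyle\nu_m\ge\min\Big\{\frac12(m-1)(m-4),\ (m-1-3s)(m-2-3s)-2(m-1),\ \binom{s+2}{3}\Big\}.
\]
In particular, $\nu_m\ge\frac12(m-1)(m-4)$ for $m\ge5999$.
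\end{proposition}
\begin{proof}
Let $Y_1$ be the set of $\Theta$ with $\omega_v=0$ for some $v\ne0$. Its codimension is at least $\binom{m-1}2-(m-1)$, which is the first number. Let $Y_2$ be the set of $\Theta$ for which $\omega_v$ and $\omega_{v'}$ have rank $<3s$ for two independent vectors $v,v'$. For fixed $v,v'$, the restrictions of these two forms to a complement of $\CC v+\CC v'$ can be prescribed independently. Each must have corank $\ge m-1-3s$, a condition of codimension $\ge\binom{m-1-3s}2$. Letting the two lines vary, we find that the codimension of $Y_2$ is at least the second number.

It remains to consider an irreducible component $Z'$ of $Z$ that lies in the closure of neither set. Let $r\le m-3$ be the largest rank of $\omega_\ell$ for $(\Theta,\ell)\in Z'\times V$. Fix a smooth point $\Theta$ of $Z'$, outside $Y_1\cup Y_2$, for which the open set $V^\circ$ of $\ell$ where $\omega_\ell$ has rank $r$ is nonempty. At a skew form of rank $r$, a tangent vector to the variety of skew forms of rank $\le r$ restricts to zero on the kernel. So $T_\Theta Z'$ annihilates
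\[
\Sigma:=\operatorname{span}\{\ell\wedge v\wedge v':\ell\in V^\circ,\ v,v'\in\Ker\omega_\ell\}\subset\wedge^3V,
\]
and it suffices to prove that $\dim\Sigma\ge\binom{s+2}3$.

Up to scalars there is at most one $v_0\ne0$ for which $\omega_{v_0}$ has rank $<3s$, and then $\omega_{v_0}\neq0$. Since $\omega_\ell v_0=-\omega_{v_0}\ell$, we can choose a nonzero $\ell\in V^\circ$ with $v_0\notin\Ker\omega_\ell$. Take independent vectors $v_1=\ell,v_2,v_3$ in $\Ker\omega_\ell$ and put $B_i:=\omega_{v_i}$. Every nontrivial linear combination of the $B_i$ has rank $\ge3s$.

Given $y\in V$, extend $v_i$ to a holomorphic germ $v_i(t)\in\Ker\omega_{\ell+ty}$, with $v_1(t)=\ell+ty$. Then $\omega_\ell v_i(t)=t\,\omega_{v_i(t)}y$. Apply $\wedge^3\omega_\ell$ to $v_1(t)\wedge v_2(t)\wedge v_3(t)\in\Sigma$, divide by $t^3$ and let $t\to0$. This gives
\begin{equation}\label{eqn:cubic}
B_1y\wedge B_2y\wedge B_3y\in(\wedge^3\omega_\ell)(\Sigma).
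\end{equation}

There are $y_1,\dots,y_s$ such that the $3s$ vectors $B_iy_q$ are independent. Indeed, suppose that fewer than $s$ have been chosen. Modulo the span of their images, each nontrivial combination of the $B_i$ still has rank $\ge3$. The kernels of these maps have codimension $\ge3$ and are parametrized by $\PP^2$, so they do not cover $V$, and we can choose one more. As $y$ runs over the span of the $y_q$, the elements \eqref{eqn:cubic} span a copy of $\operatorname{Sym}^3\CC^s$. This proves the bound.

For the last assertion take $s=\lfloor(m-2)/12\rfloor$. The second number is then at least $\frac9{16}(m-2)^2-2m$ and the third at least $(m-13)^3/10368$. Both exceed $m^2/2$ when $m\ge5999$.
\end{proof}

\subsection{A complex on projective space}

\begin{proposition}\label{prop:onestep}
Let $u\in A$ be nonzero of type $(d,j)$, with $j\ge1$ and $d-j<2\nu_m$. Then $D_\Theta u\neq0$ for some rational $\Theta\in\wedge^3L_g$.
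\end{proposition}
\begin{proof}
Suppose not. By linearity $D_\Theta u=0$ for all complex $\Theta$. Let $A'\subset A$ be the free subalgebra generated by all $a_i$ and by the $b_i$ with $i>m$. We will show that $u\in A'$. For $m=g$ this contradicts $j\ge1$. For $m=g-1$ it says that $u$ is a polynomial in the $a_i$ and $b_g$. By symmetry it is then also a polynomial in the $a_i$ and $b_{g-1}$. All these letters together generate a free algebra, so we again contradict $j\ge1$.

\emph{Step 1: for regular $\Theta\in\wedge^3L_m$ we have $u\in A'+(\Theta_1,\dots,\Theta_m)$.}
A change of basis of $L_m$, with the dual change of $b_1,\dots,b_m$, preserves $\mu$ and $A'$. So we may assume $\Theta$ normalized. Decompose the coefficients of $u$ in \eqref{eqn:lazard} according to their degree in the active letters. Each component is killed by $D_\Theta$. Those of degree zero lie in $A'$. The others lie in $(c)$, by Lemma \ref{lemma:arefree} and Lemma \ref{lemma:subst} with $t=0$, and $(c)$ is contained in the ideal generated by the $\Theta_i$.

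\emph{Step 2: a resolution.}
Freely adjoin to $A$ letters $\xi_1,\dots,\xi_m$ of homological degree $1$ and type $(2,0)$, and a letter $\tau$ of homological degree $2$ and type $(3,0)$. As in \cite{ginzburg}, put
\[
\textstyle\p\xi_i:=\Theta_i,\qquad\p\tau:=\sum_{i\le m}(a_i\xi_i-\xi_ia_i).
\]
The same construction for $A'$ gives a subcomplex. Let $Q_\bullet(\Theta)$ be the part of type $(d,j)$ of the quotient. This is a finite dimensional complex whose terms do not depend on $\Theta$. We claim that for regular $\Theta$ it is exact in positive degrees.

We may again assume $\Theta$ normalized, letting the $\xi_i$ transform like the $b_i$. The leading word of $\Theta_1$ is $a_2a_3$, and that of $\Theta_i$ for $i\ge2$ is $a_1a_{i'}$. The only overlap among these words is $a_1a_2a_3$. A basis of $Q_\bullet(\Theta)$ is given by the words of type $(d,j)$ that involve some $b_i$ with $i\le m$ and do not contain $a_1b_1$. Filter the complex by the word obtained on replacing each $\xi_i$ by the leading word of $\Theta_i$ and each $\tau$ by $a_1a_2a_3$. Rewriting $a_1b_1$ only lowers this word. So $\p$ preserves the filtration, and on the associated graded it is given by
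\[
\xi_1\mapsto a_2a_3,\qquad\xi_i\mapsto(-1)^{i+1}a_1a_{i'}\quad(i\ge2),\qquad\tau\mapsto a_1\xi_1-\xi_3a_3.
\]
The graded piece of a word is a tensor product. Each occurrence of $a_1a_2a_3$ contributes the factor $\langle\tau\rangle\to\langle a_1\xi_1,\xi_3a_3\rangle\to\langle a_1a_2a_3\rangle$, and each other occurrence of a leading word contributes an isomorphism between two lines. All these factors are acyclic. If there are none, the piece sits in degree $0$. This proves the claim.

\emph{Step 3: letting $\Theta$ vary.}
Put $\nu:=\nu_m$ and choose a linear subspace of $\wedge^3L_m$ of dimension $\nu$ that meets $Z$ only in the origin. On its projectivization $\PP^{\nu-1}$, the $Q_\bullet(\Theta)$ are the fibers of a complex of vector bundles $\mathcal Q_\bullet$. Since $\p\xi_i$ is linear in $\Theta$ and $\p\tau$ is constant, a word with $q$ letters from $\{\xi_1,\dots,\xi_m,\tau\}$ spans a copy of $\Ocal(-q)$. By Step 2, the fiberwise images of $\mathcal Q_1\to\mathcal Q_0$ form a subbundle $\mathcal B$, which is resolved by $\cdots\to\mathcal Q_2\to\mathcal Q_1$.

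A word in this resolution has $q\ge1$ and $2q\le d-j<2\nu$. For $1\le q\le\nu-1$, the sheaf $\Ocal(-q)$ on $\PP^{\nu-1}$ has no cohomology at all. Hence $H^0(\mathcal B)=0$. By Step 1, the class of $u$ in $A/A'$ is a constant section of $\mathcal Q_0$ with values in $\mathcal B$. So $u\in A'$.
\end{proof}

\begin{corollary}\label{cor:range}
If $k\le2\nu_m+1$, then $\hat K^{k+1}=\hat C^{k+1}$.
\end{corollary}
\begin{proof}
Let $u\neq0$ have type $(d,j)$ with $d+j\le k$. If $j\ge1$, then $d-j\le k-2<2\nu_m$, so some $D_\Theta u$ is nonzero. It has type $(d+1,j-1)$, and we can repeat the argument. By Lemma \ref{lemma:vertical}, $\ord(u)\le d+j\le k$. Now use Corollary \ref{cor:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
We have $\hat K^{k+1}=\hat C^{k+1}$ in both ranges. For $k\le g$ (including $g=2$) this is \cite[Thm.~C]{stavrou}, which says that for $1\le d\le\min(k,g)$ the $d$th graded piece of the rational kernel of $\tri^k$ consists of the constituents of $A_d$ with $|\lambda|\le3d-2(k+1)$. In the second range it follows from Corollary \ref{cor:range} and Proposition \ref{prop:codim}, because $(m-1)(m-4)+1\ge g^2-7g+11$. By Corollary \ref{cor:reduction}, the kernels lie in $J^k_\ch$. The opposite inclusion is Theorem \ref{thm:trivial}, whose proof is completed in Section \ref{sec:lower}.
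\end{proof}

The example $g=101$ in the introduction is obtained with $s=19$.

\section{Where the chord filtration fails}

\subsection{Elements of excess order}
Write $\St(z_1,\dots,z_p):=\sum_\sigma\sign(\sigma)z_{\sigma(1)}\cdots z_{\sigma(p)}$ for the standard polynomial, a linear function of $z_1\wedge\cdots\wedge z_p$. Let $f_1,\dots,f_N$ be the $N=\binom g2$ commutators $[a_q,a_r]$ with $q<r$. For $1\le j<g$ put
\[
u_j:=\St(a_1,\dots,a_g)^{3j-1}\,\St(b_1,\dots,b_j,a_1,\dots,a_g,f_1,\dots,f_N).
\]
This element has type $(d_j,j)$, where $d_j:=g^2+(3j-1)g+j$.

\begin{proposition}\label{prop:excess}
We have $u_j\neq0$ and $\ord(u_j)\ge d_j+2j$.
\end{proposition}

The idea is that a quadratic substitution turns a letter $b_i$ into a combination of the $f_l$, so that the last factor vanishes. The other factors deal with nilpotent elements in the coefficient ring $R$.

\begin{proof}
The element $u_j$ lies in a free subalgebra of $A$, so it is nonzero if its factors are. In each factor, the leading words of the arguments pairwise do not commute. For such words, $ww'>w'w$ is equivalent to $www\cdots>w'w'w'\cdots$, and so defines a strict total order. Hence exactly one arrangement of them gives the largest concatenation, and this word cannot cancel.

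Let $\rho$ be a representation over $R$. Put $W_R:=R\otimes W$, $w_i:=\rho_1(a_i)$ and $\Delta:=w_1\wedge\cdots\wedge w_g$, and let $\afrak\subset R$ be the ideal generated by the coefficients of $\Delta$. In the completed exterior algebra of $R\otimes\gfrak$ over $R$, consider $\Omega:=\sum_i\rho(a_i)\wedge\rho(b_i)$ and its homogeneous components $\Omega_2,\Omega_3,\dots$. They are killed by the bracket. Hence $\Omega_2=0$, and
\[
\textstyle\Omega_3=\sum_i\big(\rho_1(a_i)\otimes\rho_2(b_i)-\rho_1(b_i)\otimes\rho_2(a_i)\big)\in W_R\otimes\gfrak_2\subset W_R^{\otimes3}
\]
is totally antisymmetric. We claim that
\begin{equation}\label{eqn:cramer}
\textstyle\afrak^2\,\Omega_3\subset\sum_{q<r}W_R\otimes_R[w_q,w_r].
\end{equation}
Multiplying $\Omega_2=0$ by all $w_q$ with $q\neq i$ gives $\rho_1(b_i)\wedge\Delta=0$. For an alternating $g$-form $\phi$ on $W$, put
\[
\textstyle P_\phi(x):=\sum_i\phi(w_1,\dots,w_{i-1},x,w_{i+1},\dots,w_g)\,w_i .
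\]
By Cramer's rule, $P_\phi(x)=\phi(\Delta)x$ whenever $x\wedge\Delta=0$, and so for all $x\in\rho_1(H)$. Thus $P_\phi$, acting in the first slot, multiplies $\Omega_3$ by $\phi(\Delta)$. By antisymmetry this holds in every slot. Therefore $\phi(\Delta)\psi(\Delta)\Omega_3=(1\otimes P_\phi\otimes P_\psi)\Omega_3$ for any two such forms. As this tensor is antisymmetric in its last two slots, \eqref{eqn:cramer} follows.

The product $b_1\wedge\cdots\wedge b_j\wedge a_1\wedge\cdots\wedge a_g$ is a rational multiple of $(\sum_ia_i\wedge b_i)^j\wedge a_{j+1}\wedge\cdots\wedge a_g$. So $\rho(u_j)$ is an $R$-multilinear expression in $3j-1$ factors $\rho(\St(a_1,\dots,a_g))$, in $j$ factors $\Omega$, in the $\rho(a_i)$ with $i>j$, and in the $\rho(f_l)$. These factors begin in degrees $g$, $3$, $1$ and $2$ respectively, which add up to $d_j+j$.

Expand in homogeneous components and consider a term of degree $<d_j+2j$. All but at most $j-1$ of its factors are in their lowest degree. So at least $2j$ factors of the first kind have their coefficients in $\afrak$. Also, at least $N+1$ factors of the exterior product are of the form $\Omega_3$ or $[w_q,w_r]$, and at most $j$ of them are $\Omega_3$. By \eqref{eqn:cramer}, the term is a combination of expressions in which $N+1$ of the $N$ elements $[w_q,w_r]$ are wedged together. It therefore vanishes, and Proposition \ref{prop:order} applies.
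\end{proof}

\subsection{Point pushing}
We turn these elements first into Lie elements and then into mapping classes. As $A$ is an enveloping algebra, the adjoint action extends to an action $\ad$ of $A$ on its Lie elements, and likewise for a free algebra. Representations respect these actions, so that $\ord(\ad(u)y)\ge\ord(u)+\ord(y)$. Put $y_r:=\ad(a_1)^r(a_2)$.

\begin{lemma}\label{lemma:adjoint}
Let $u$ be a nonzero homogeneous element of positive degree in a free algebra whose letters include $a_1$ and $a_2$.

\textup{(i)} If $u$ has degree $<r$ in $a_1$, then $\ad(u)y_r\neq0$.

\textup{(ii)} If $r\ge2\deg u$, then $\ad(u^p)y_r\neq0$ for all $p\ge1$.
\end{lemma}
\begin{proof}
Adjoin an active letter $\beta$. Then $\beta\mapsto y_r$ is a free substitution with leading word $a_1^ra_2$, and it takes $\ad(u^p)\beta$ to $\ad(u^p)y_r$. If $w$ is a monomial of $u$, then $w^p\beta$ is one of $\ad(u^p)\beta$. In both cases, with $p=1$ in the first, this word has no subword $a_1^sa_2a_1^{r-s}$. Apply Lemma \ref{lemma:subst} with $j=1$ and $t=0$.
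\end{proof}

\begin{lemma}\label{lemma:push}
Let $v\in A$ be a nonzero Lie element of type $(d,j)$, with $d\ge2$ and $\ord(v)\ge k$. Then $J^k_\cfg$ has an element no positive power of which lies in $J_\ch^{d+j+1}$ or in $J^{d+1}$.
\end{lemma}
\begin{proof}
By Malcev's theory, there are $\gamma\in\pi$ and an integer $c>0$ with $\gamma\equiv\exp(cv)$ modulo terms of degree $>k+d$. Then $\gamma-1\in\hat K^k$. So its image in the ring $\Lambda/K^k$ lies in the torsion ideal, which is finite. After replacing $\gamma$ by a power, we have $\gamma-1\in K^k$.

Conjugation by $\gamma$ is induced by a point pushing mapping class $\varphi$. For $\alpha\in\pi$,
\[
\varphi(\alpha)-\alpha=[\gamma-1,\alpha-1]\,\gamma^{-1}\in K^{k+1},
\]
so $\varphi\in J^k_\cfg$. The lowest term of $\varphi^p(\alpha_1)-\alpha_1$ is $pc\,[v,a_1]$, which is nonzero by \S\ref{subsec:graded}. As it has type $(d+1,j)$, it is not in $A_{d+1,j+1}$. So $\varphi^p(\alpha_1)-\alpha_1$ lies neither in $\Ical^{d+2}$ nor in $C^{d+j+2}$.
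\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
The element $u_1$ has degree $(g+1)^2$, and degree $g+2$ in $a_1$. Put $r:=k-(g+1)^2-3$, so that $r\ge g+3$. Then $v:=\ad(u_1)y_r$ is nonzero of type $(k-2,1)$, and $\ord(v)\ge k$ by Proposition \ref{prop:excess}. By Lemma \ref{lemma:push}, some element of $J^k_\cfg$ has no positive power in $J^k_\ch$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:linear}]
We have $d_{g-1}=(4g+1)(g-1)$. Apply Lemma \ref{lemma:push} to $\ad(u_{g-1}^p)y_r$, with $r=2d_{g-1}$. It shows that $J_\cfg^{(4g+3)(g-1)p}$ is not contained in $J_\ch^{(4g+2)(g-1)p+r+2}$. Letting $p\to\infty$ settles the first chain.

For the second, let $z\in A_{4,2}$ be the tensor with chords in the slots $(1,3)$ and $(2,4)$. It is nonzero, because for $g\ge2$ the three chord diagrams in $H^{\otimes4}$ are independent and the other two span the invariants of $(\mu)$ in degree $4$. By Lemma \ref{lemma:chord}, $\ord(z)\ge6$. By Proposition \ref{prop:linear}, $DD'z\neq0$ for some vertical $D,D'$. The representation $\rho(a_i)=a_i$, $\rho(b_i)=(sD+s'D')b_i$ takes $z$ to $\frac12(sD+s'D')^2z$, which is nonzero for suitable $s,s'\in\QQ$. Apply Lemma \ref{lemma:adjoint}(ii) to the lowest component of $\rho(z)$. It gives an $r$ such that $\ad(z^p)y_r\neq0$ for all $p$. By Lemma \ref{lemma:push}, $J^{6p}_\cfg\not\subset J^{4p+r+2}$.
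\end{proof}

\section{Cohomology below the top degree}\label{sec:lower}
It remains to prove that every $\varphi\in J^k_\ch$ acts trivially on $H^k(\conf_n(U);\QQ)$. With Lemma \ref{lemma:chord}, this gives Theorem \ref{thm:trivial} and the left hand inclusions of Theorem \ref{thm:linear}. In this section $H$ has rational coefficients and $\dim W\ge n$.

\subsection{A Koszul complex}
By \cite[Prop.~2.8]{ls}, the homology with closed support of the spaces $\conf_N(U)$ is computed by the reduced bar complex of $\uHcal(U_1)$, which is a module over $\uHcal(\RR)$ via $\zeta$. The terms with $r$ factors $\uHcal(\RR)$ correspond to cohomological degree $|N|-r$. A mapping class lifts to an automorphism of $\pi_{U_1}$ fixing $\zeta$, and it acts on this complex through the module \cite[Lemma 3.1 and proof of Cor.~2.9]{ls}.

The construction $M\mapsto M[W]$ turns this homology into $\operatorname{Tor}^{\Ocal(G)}(\QQ,\Ocal(G^{2g}))$. As $\Ocal(G)$ is a polynomial ring, we can compute it with a Koszul complex $\Kcal$. In terms of the symplectic expansion, $\Kcal$ is the free supercommutative algebra on the coordinates of a generic even linear map $\rho=\sum_i\rho_i:H\to\hat\gfrak$ and of a generic odd element $\theta=\sum_i\theta_i$ of $\hat\gfrak$, with
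\[
\p\rho=0,\qquad\p\theta=\rho(\mu).
\]
The coordinates of $\rho_i$ have cohomological degree $i$ and those of $\theta_i$ have cohomological degree $i-1$. We must show that $\varphi$ acts trivially on $H^k(\Kcal)$.

Let $\mathfrak h_e$ be the space of derivations of degree $e$ of the free Lie algebra on $H$ that kill $\mu$. Any $\delta\in\mathfrak h_e$ induces a derivation $\bar\delta$ of $A$. It also acts on $\Kcal$, by $\rho(x)\mapsto\rho(\delta x)$ and $\theta\mapsto0$. Since $\varphi$ acts trivially on $H$, its lift is the exponential of an element of $\prod_{e\ge1}\mathfrak h_e$. By \eqref{eqn:Chat}, each component $\delta\in\mathfrak h_e$ of that element satisfies
\begin{equation}\label{eqn:condition}
\bar\delta(H)\subset A_{e+1,k-e}.
\end{equation}
So it suffices to show that such a $\delta$ acts as zero on $H^k(\Kcal)$. Both conditions define $\Sp(H)$-submodules of $\mathfrak h_e$, so we may assume that $\delta$ is a highest weight vector.

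The assignment $\delta\mapsto f:=\sum_i(a_i\otimes\delta b_i-b_i\otimes\delta a_i)$ identifies $\mathfrak h_e$ with the space of cyclically invariant tensors in $H^{\otimes(e+2)}$ that are Lie in the last $e+1$ slots. Let $f$ have type $(e+2,j)$. As it is a highest weight vector, it lies in $T_{e+2,j}$.

\begin{lemma}\label{lemma:dichotomy}
If \eqref{eqn:condition} holds, then $\bar\delta=0$ or $e+\max(j,1)>k$.
\end{lemma}
\begin{proof}
Assume $\max(j,1)\le k-e$. The element $\delta a_i$ has degree $j-1<k-e$ in the $b$-letters, so $\bar\delta a_i=0$ by \eqref{eqn:condition}. If $j=0$, the same argument gives $\bar\delta b_i=0$.

Suppose $j\ge1$, and let $\mathrm N$ be the sum of the cyclic permutations. Applying $\mathrm N$ to the part of $f$ that begins with a $b$-letter gives $jf=-\mathrm N(\sum_ib_i\otimes\delta a_i)$. Since $\delta a_i\in(\mu)$, we get $f=\mathrm N(\mu\otimes y)$ for some $y\in H^{\otimes e}$. Modulo $H\otimes(\mu)$, only the two rotations that begin with an end of this chord survive, and they give $\bar\delta x=[x,y]$ for $x\in H$. The image of $y$ in $A$ thus commutes with $a_1$ and $a_2$, and so is zero by \S\ref{subsec:graded}.
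\end{proof}

\subsection{Construction of a homotopy}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
We treat the two cases of Lemma \ref{lemma:dichotomy}.

Suppose first that $\bar\delta=0$. The free dg Lie algebra $\mathcal L$ on $H\oplus\QQ\eta$ is a direct summand of the complex $T(H\oplus\QQ\eta)$, by the Poincar\'e--Birkhoff--Witt theorem. So by \eqref{eqn:res} there is a linear map $h:H\to\mathcal L_1$ with $\p h=\delta$, which we extend as an odd derivation. Then $h(\mu)$ is a cycle, hence a boundary, and we choose $h(\eta)$ with $\p h(\eta)=-h(\mu)$. Now $\delta=\p h+h\p$ on $\mathcal L$, where $\delta\eta:=0$. Putting $\rho(\eta):=\theta$, we let $h$ act on $\Kcal$ by $\rho(x)\mapsto\rho(hx)$. The same identity then holds on $\Kcal$.

Suppose next that $e+\max(j,1)>k$. Let $\Kcal'$ be the dg subalgebra generated by the coordinates of $\rho_1,\dots,\rho_k$ and $\theta_2,\dots,\theta_{k+1}$. In degrees $\le k$, the algebra $\Kcal$ is the tensor product of $\Kcal'$ with the exterior algebra on the coordinates of $\theta_1$, which are killed by $\p$ and $\delta$. So it suffices to show that $\delta$ is null homotopic on $\Kcal'$. We construct the homotopy in a larger genus.

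Choose a basis of $\gfrak_2\oplus\cdots\oplus\gfrak_{k+1}$ that consists of brackets $[x_l,x'_l]$ of homogeneous elements, $1\le l\le q$. Let $H^+:=H\oplus H'$, where $H'$ has symplectic basis $a'_l,b'_l$, $1\le l\le q$. Write $\mu^+$ and $\Kcal^+$ for the analogues of $\mu$ and $\Kcal'$. Then $\Kcal^+$ is the Koszul complex of $q$ quadratic forms. On the linear subspace given by $\rho|_H=0$, $\rho(a'_l)=s_lx_l$ and $\rho(b'_l)=s_lx'_l$, these forms become $s_1^2,\dots,s_q^2$. So they are a regular sequence, and $\Kcal^+$ is exact in positive homological degrees.

Write $f$ as a sum of tensors with $j$ chords and replace each chord $\mu$ by $\mu^+$. The space $\mathfrak h_e$ is the image of an idempotent of $\QQ\Sfrak_{e+2}$ that does not depend on $H$; apply this idempotent to the result. We get a tensor $f^+$ with $j$ chords, which defines a derivation $\delta^+$ for $H^+$. It is invariant under the involution $\iota$ that is $1$ on $H$ and $-1$ on $H'$, and it induces $\delta$ when $H'$ is set to zero.

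For $x\in H^+$, the tensor $\delta^+x$ is a contraction of $f^+$. So it has degree $e+1$ and at least $\max(j-1,0)$ chords, and these two numbers add up to more than $k$. As in Lemma \ref{lemma:chord}, every term of degree $\le k$ of $\rho(\delta^+x)$ then contains a factor $(\rho_1\otimes\rho_1)(\mu^+)=\p\theta_2$. Thus $\delta^+$ takes the even generators of $\Kcal^+$ to boundaries, and we define an odd derivation $h$ on them with $\p h=\delta^+$. For an odd generator $\vartheta$, the element $h(\p\vartheta)$ is a cycle of homological degree $1$. So we can choose $h(\vartheta)$ with $\p h(\vartheta)=-h(\p\vartheta)$. Then $\delta^+=\p h+h\p$.

By averaging, we may assume that $h$ commutes with $\iota$. It then takes the coordinates of $\rho|_{H'}$ to elements on which $\iota$ is $-1$, and these lie in the ideal generated by those coordinates. So $h$ descends to the quotient by this ideal, which is $\Kcal'$, and gives the required homotopy.
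\end{proof}

\begin{thebibliography}{99}
\bibitem{anick} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982).
\bibitem{bry} Yu.~Berest, A.~C.~Ramadoss, W.-K.~Yeung, \emph{Representation homology of topological spaces}, arXiv:1703.03505.
\bibitem{bmw} A.~Bianchi, J.~Miller, J.~C.~H.~Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, arXiv:2104.09253.
\bibitem{bs} A.~Bianchi, A.~Stavrou, \emph{Non-trivial action of the Johnson filtration on the homology of configuration spaces}, arXiv:2208.01608.
\bibitem{crv} A.~Conca, M.~E.~Rossi, G.~Valla, \emph{Gr\"obner flags and Gorenstein algebras}, Compositio Math. \textbf{129} (2001).
\bibitem{dh} C.~Dupont, R.~Hain, \emph{Mapping class group actions on the cohomology of configuration spaces of surfaces}, arXiv:2611.05126.
\bibitem{fh} W.~Fulton, J.~Harris, \emph{Representation theory: a first course}, Springer, 1991.
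\bibitem{gh} N.~Gadish, L.~Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.
\bibitem{ginzburg} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.
\bibitem{hain} R.~Hain, \emph{Handlebodies separate elements of surface groups}, arXiv:2610.40987.
\bibitem{hu} J.~Hu, \emph{Dual partially harmonic tensors and Brauer--Schur--Weyl duality}, Transform. Groups \textbf{15} (2010), arXiv:0908.2266.
\bibitem{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{labute} J.~Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra \textbf{14} (1970).
\bibitem{ls} E.~Looijenga, A.~Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.
\bibitem{massuyeau} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012).
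\bibitem{moriyama} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. London Math. Soc. \textbf{76} (2007).
\bibitem{stavrou} A.~Stavrou, \emph{Surface configuration kernels}, arXiv:2510.18261.
\bibitem{weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.
\end{thebibliography}

\end{document}
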